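\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\su}{{\mathsf u}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}[2]{\par\medskip\noindent{\em Proof of #1 \ref{#2}.}}{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}

\title{Zero-range processes with convex rates\\ and the porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We compare the zero-range process with convex rates $g$ to the deterministic equation $\partial_t\rho=\Delta g(\rho)$ on the same set of sites. For every initial configuration, the expected number of jumps off a site is at least its deterministic counterpart. It is at most the same quantity for a slightly larger mass and time, plus an error independent of the configuration. This holds on all locally finite graphs and for all doubly stochastic matrices if $g$ is bounded by a stretched exponential, and for finite-range walks on $\Z^d$ with no growth condition. For $g(n)=n^m$ it follows that the explosion time is not random. For mean-zero finite-range walks it is exactly the lifetime of the solution of the porous medium equation in $\R^d$ with the same initial measure. We also obtain this equation as a high density limit from initial measures of optimal growth, and we prove conservation of mass for all non-decreasing rates and all translation invariant jump laws.
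\end{abstract}

\section{Introduction}

In Spitzer's zero-range process \cite{S}, identical particles occupy the sites of a countable set $S$. A site $x$ holding $n$ of them emits one at rate $g(n)$, and the emitted particle lands at $y$ with probability $p(x,y)$. When $g$ is superlinear large piles move fast, and infinitely many particles may reach a site in finite time. The existence problem is to decide, given $g$, $p$ and the initial configuration, whether and when this happens.

The constructions of Holley \cite{H}, Liggett \cite{L} and Andjel \cite{A} cover rates of at most linear growth. Bal\'azs, Rassoul-Agha, Sepp\"al\"ainen and Sethuraman \cite{BRSS} treated exponentially bounded rates for totally asymmetric nearest neighbour jumps on $\Z$. Andjel, Armend\'ariz and Jara \cite{AAJ} allowed arbitrarily fast non-decreasing rates for translation invariant initial laws on $\Z^d$, and for configurations of finite density and nearest neighbour jumps on $\Z$. For a given configuration of finite density in higher dimension they need a polynomial bound on the increments of $g$. All these conditions are sufficient ones.

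For the porous medium equation $\partial_t\varrho=\Delta\varrho^m$ in $\R^d$, the macroscopic analogue of the rates $n^m$, the corresponding problem was solved by Aronson and Caffarelli \cite{AC}, B\'enilan, Crandall and Pierre \cite{BCP}, and Dahlberg and Kenig \cite{DK1}. Gess and Heydecker derived this equation on the torus from the zero-range process at high density. In \cite{GH1} they assume finite initial entropy and a density that diverges fast enough. In \cite{GH2} the density may diverge at any speed, and the process starts from a positive local equilibrium. Both papers also prove large deviation principles.

In this article we reduce the existence problem for convex rates to a deterministic one. The main result is a two-sided inequality, valid at every site and for every initial configuration, between the process and a discrete equation of porous medium type. For power rates it gives the exact explosion time, on any locally finite graph. On $\Z^d$ this time coincides with the blow-up time of the classical equation, although no scaling limit is taken. The inequality also yields the high density limit on the whole lattice, for any diverging density and for initial measures that may be singular and may grow at infinity. One step of the proof answers the first open problem of \cite{AAJ}, on conservation of mass.

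The comparison resembles the one between internal DLA and the divisible sandpile \cite{LP}, and we borrow from that subject the least action principle \cite{DF,FLP}: extra jumps can only increase the total number of jumps. The new step is to subtract an independent geometric number of particles from each site. After this, only the \emph{net} flow into a site produces noise, however many particles pass through it, and this noise is independent from site to site. The algebra behind the cancellation is that of Jackson's product form \cite{J}. To control the net flow we average the deterministic solution in time, using convexity as Krylov \cite{K} does for Bellman equations.

\section{Notation and results}

Let $p$ be a transition matrix on a countable set $S$, and write
\[
\Delta f(x)=\sum_y f(y)p(y,x)-f(x).
\]
A \emph{rate function} is a non-decreasing $g:\R\to[0,\infty)$ that vanishes on $(-\infty,0]$. It is called \emph{convex} if it is a convex function and is not identically zero. The process only uses the values at the integers, and a convex sequence can be extended by linear interpolation. The formal generator is
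\[
Lf(\eta)=\sum_{x,y}g(\eta(x))p(x,y)\big(f(\eta-\delta_x+\delta_y)-f(\eta)\big),\qquad \eta\in\N_0^S .
\]

\emph{The process.} We use the graphical representation of \cite{AAJ}. Each site $x$ carries a Poisson process of intensity one on $(0,\infty)^2$, with independent marks of law $p(x,\cdot)$. An atom $(r,t)$ is used if $g(\eta_{t-}(x))\ge r$, and then a particle moves from $x$ to the marked site. For finite $\Lambda\subset S$, let $\eta^\Lambda_t$ be the process started from $\eta\ind_\Lambda$ in which particles leaving $\Lambda$ are removed. Let $U^\Lambda_t(x)$ be the number of atoms it uses at $x$ by time $t$. Both increase with $\Lambda$ and with $\eta$, and we call $\eta_t(x)$ and $U_t(x)$ their limits as $\Lambda\uparrow S$. Finitely many particles visit finitely many sites in bounded time, so $\eta_t$ is also the increasing limit of finite systems considered in \cite{AAJ}. The \emph{explosion time} at $x$ is
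\[
\tau(x)=\sup\{t\ge0:U_t(x)<\infty\}.
\]
A bounded region contains finitely many atoms, so $\sup_{s\le t}\eta_s(x)=\infty$ for $t>\tau(x)$.

\emph{The deterministic equation.} Let $g$ be convex and $\eta:S\to[0,\infty)$. Let $u^{\Lambda,\eta}_t$ vanish off $\Lambda$ and at $t=0$, and solve on $\Lambda$
\begin{equation}\label{ode}
\partial_t u=g(\eta+\Delta u).
\end{equation}
On $\Lambda$, the density $\rho^{\Lambda,\eta}=\eta+\Delta u^{\Lambda,\eta}$ solves $\partial_t\rho=\Delta(g(\rho)\ind_\Lambda)$. Both systems are cooperative. Hence $\rho^{\Lambda,\eta}$ and $u^{\Lambda,\eta}$ are non-negative and increase with $\Lambda$ and $\eta$. Moreover $u^{\Lambda,\eta}$ lies below every \emph{supersolution}, meaning every $\bar u\ge0$, absolutely continuous in time, with $\partial_t\bar u\ge g(\eta+\Delta\bar u)$ on $\Lambda$. The limit $u^\eta=\lim_\Lambda u^{\Lambda,\eta}$ is the minimal solution; see \cite{BHSW} for such solutions on graphs. Put
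\[
T^\eta(x)=\sup\{t\ge 0:u^\eta_t(x)<\infty\},\quad
T_-^\eta(x)=\lim_{\lambda\downarrow1}T^{\lambda\eta}(x),\quad
T_+^\eta(x)=\lim_{\lambda\uparrow1}T^{\lambda\eta}(x).
\]
If $g(r)=r^m$ for $r\ge0$, with $m>1$, then
\begin{equation}\label{scaling}
u^{\lambda\eta}_t=\lambda u^\eta_{\lambda^{m-1}t},
\end{equation}
and the three times coincide.

We will use the condition
\begin{equation}\label{pi}
\text{there exists }\pi:S\to[1,\infty)\text{ such that }\Delta\pi\le0 .
\end{equation}
It holds with $\pi\equiv1$ if $p$ is doubly stochastic, and with $\pi$ equal to the degree for simple random walk on a locally finite graph. Our hypothesis is one of the following.
\begin{itemize}
\item[(H1)] Condition \eqref{pi} holds, and $g(r)\le c\exp(r^\gamma)$ for some $c>0$, $\gamma\in(0,1)$ and all $r\ge0$.
\item[(H2)] $S=\Z^d$, $p$ is translation invariant with finite range, $p(0,0)<1$, and $\pi\equiv1$.
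\end{itemize}

\begin{theorem}\label{main}\textbf{Comparison}\\
Let $g$ be convex and assume (H1) or (H2). For every $\lambda>1$ there is $C<\infty$ such that, for all $\eta\in\N_0^S$, $x\in S$ and $t\ge0$,
\begin{equation}\label{comp}
u^\eta_t(x)\le E^\eta[U_t(x)]\le u^{\lambda\eta}_{\lambda t}(x)+C(1+t)\,\pi(x).
\end{equation}
Under (H1), $1+t$ can be replaced by $t$, and $C$ depends only on $g$ and $\lambda$.
\end{theorem}

\begin{theorem}\label{explosion}\textbf{Explosion time}\\
Let $g$ be convex, assume (H1) or (H2), and let $\eta\in\N_0^S$.\\
i) Almost surely $T^\eta_-(x)\le\tau(x)\le T^\eta_+(x)$ for all $x$. In particular $\tau(x)=T^\eta(x)$ if $g(r)=r^m$.\\
ii) On the time interval $[0,\inf_xT_-^\eta(x))$ the process takes values in $\N_0^S$, and $f(\eta_t)-\int_0^tLf(\eta_s)\,ds$ is a martingale for every bounded local $f$.
\end{theorem}

Both theorems become false if $\gamma=1$ is allowed in (H1); see Remark \ref{sharp}.

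For the next two results we assume that
\begin{equation}\label{lattice}
\begin{split}
&g(r)=r^m\text{ with }m>1,\text{ and $p$ is an irreducible, finite-range,}\\
&\text{mean-zero random walk on }\Z^d .
\end{split}
\end{equation}
Let $\Sigma$ be the covariance matrix of $p$, and $\cL=\frac12\sum_{i,j}\Sigma_{ij}\partial_i\partial_j$. A \emph{solution with trace $\mu$} is a continuous $\varrho\ge0$ on $(0,T)\times\R^d$ that satisfies
\begin{equation}\label{pme}
\partial_t\varrho=\cL\varrho^m
\end{equation}
in distributions, and converges vaguely to the Radon measure $\mu$ as $t\downarrow0$. It is unique \cite{DK1}. We denote it by $\varrho^\mu$, and its maximal existence time by $\sT(\mu)\in[0,\infty]$. With $\beta=2/(m-1)$ and $B_R$ the closed ball of radius $R$ about the origin, let
\[
\|\mu\|_r=\sup_{R\ge r}R^{-d-\beta}\mu(B_R),\qquad \ell(\mu)=\lim_{r\to\infty}\|\mu\|_r .
\]
By \cite{AC,BCP} there are positive constants, depending on $\Sigma$ and $m$, such that
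\begin{equation}\label{widder}
c\,\ell(\mu)^{1-m}\le\sT(\mu)\le C\,\ell(\mu)^{1-m}.
\end{equation}
A function $\eta\ge 0$ on $\Z^d$ is identified with the measure $\sum_x\eta(x)\delta_x$.

\begin{theorem}\label{continuum}\textbf{Exact lifetime on $\Z^d$}\\
Assume \eqref{lattice}. For every $\eta\in\N_0^{\Z^d}$, almost surely $\tau(x)=\sT(\eta)$ for all $x$. Thus the process never explodes if and only if $\ell(\eta)=0$, and it explodes at once if and only if $\ell(\eta)=\infty$. For simple random walk and $\eta(x)\sim a|x|^\beta$ as $|x|\to\infty$, with $a>0$,
\begin{equation}\label{explicit}
\tau(x)=\frac{d}{m(d+\beta)}\,a^{1-m}.
\end{equation}
\end{theorem}

Now consider scales $N\to\infty$, heights $H_N>0$ and initial configurations $\eta^N$, and set
\begin{equation}\label{muN}
\mu_N=\frac1{H_NN^d}\sum_x\eta^N(x)\delta_{x/N},\quad s_N=N^2H_N^{1-m},\quad
\hat\eta^N_t(y)=\frac{\eta^N_{ts_N}(\lfloor Ny\rfloor)}{H_N}.
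\end{equation}

\begin{theorem}\label{hydro}\textbf{High density limit}\\
Assume \eqref{lattice}. Suppose that $H_N\to\infty$, that $\mu_N\to\mu$ vaguely, and that $\ell_*:=\lim_{r\to\infty}\limsup_N\|\mu_N\|_r<\infty$. Let $T_*=c\,\ell_*^{1-m}\in(0,\infty]$, for a suitable $c=c(p,m)>0$. Then $T_*\le\sT(\mu)$ and\\
i) $E\iint_Q|\hat\eta^N_t(y)-\varrho^\mu_t(y)|^m\,dy\,dt\to0$ for every compact $Q\subset(0,T_*)\times\R^d$;\\
ii) $E\big|\int f\hat\eta^N_t-\int f\varrho^\mu_t\big|\to0$ for every $t\in(0,T_*)$ and $f\in C_c(\R^d)$.
\end{theorem}

For instance, a single pile of $n$ particles converges to the Barenblatt solution $\varrho^{\delta_0}$ on every scale $1\ll N\ll n^{1/d}$.

The last theorem needs neither convexity nor a growth condition. Its second part is the equality asked for in Problem 1 of \cite{AAJ}.

\begin{theorem}\label{mass}\textbf{Bounded configurations and conservation of mass}\\
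Let $g$ be any rate function.\\
i) If \eqref{pi} holds and $\eta\le K\in\N$, then $E^\eta[U_t(x)]\le2Kg(2K)\,\pi(x)\,t$.\\
ii) Let $p$ be a translation invariant matrix on $\Z^d$, of any range, and let $\mu$ be a translation invariant law on $\N_0^{\Z^d}$. Then $E^\mu[\eta_t(0)]=E^\mu[\eta_0(0)]$ for all $t\ge0$.
\end{theorem}

The main estimate is proved in \S\ref{s3}. In \S\ref{s4} we bound its error term and obtain Theorems \ref{main} and \ref{mass}. Theorem \ref{explosion} is proved in \S\ref{s5}, and Theorems \ref{continuum} and \ref{hydro} in \S\ref{s6}. Some questions are collected in \S\ref{s7}.

\section{Comparison with the deterministic equation}\label{s3}

In this section and the next we fix a finite set $\Lambda$ and a site $o\in\Lambda$. Configurations are elements of $\Z^\Lambda$, so negative values are allowed, and $\delta_z=0$ for $z\notin\Lambda$. To \emph{topple} $y\in\Lambda$ is to replace $\zeta$ by $\zeta-\delta_y+\delta_z$, where $z$ is drawn from $p(y,\cdot)$ independently of the past. Given a rate function $h$, consider the chain in which $y$ topples at rate $h(\zeta(y))$. From a given state it can reach only finitely many others. Let $F^h_t(\zeta)$ be the expected number of topplings of $o$ by time $t$. Thus $F^g_t(\eta)=E^\eta[U^\Lambda_t(o)]$.

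For convex $g$ and $a\ge1$ put $g_a(r)=g(ar)/a$. Convexity and $g(0)=0$ give
\begin{equation}\label{jensen}
g_a\Big(\sum_ir_i\Big)\le\sum_ig_{a_i}(r_i)\qquad\text{if }\sum_i\frac1{a_i}\le\frac1a .
\end{equation}
Our goal in this section is the following estimate.

\begin{proposition}\label{key}
Let $g$ be convex, assume (H1) or (H2), and let $\lambda>1$. There are a number $A\ge1$ and a law on $\N_0$ with a finite exponential moment, both depending only on $\lambda$, such that if $(Z(y))_{y\in\Lambda}$ are i.i.d.\ with this law, then
\[
F^g_t(\eta)\le u^{\lambda\eta}_{\lambda t}(o)+2E\big[F^{g_A}_t(Z)\big]\qquad\text{for all }\eta\in\N_0^S,\ t>0 .
\]
\end{proposition}

\subsection{Three lemmas on topplings}

For $F:\Z^\Lambda\to\R$ define
\begin{align*}
D_zF(\zeta)&=F(\zeta+\delta_z)-F(\zeta),\\
\Theta_yF(\zeta)&=\ind(y=o)+\sum_zp(y,z)F(\zeta-\delta_y+\delta_z)-F(\zeta).
\end{align*}
The backward equation reads
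\begin{equation}\label{backward}
\partial_tF^h_t(\zeta)=\sum_{y\in\Lambda}h(\zeta(y))\,\Theta_yF^h_t(\zeta).
\end{equation}
Since $\Theta_yF(\zeta+\delta_y)=\ind(y=o)+\sum_zp(y,z)D_zF(\zeta)-D_yF(\zeta)$, every $\varphi$ vanishing off $\Lambda$ satisfies
\begin{equation}\label{net}
\sum_{y\in\Lambda}\varphi(y)\,\Theta_yF(\zeta+\delta_y)=\varphi(o)+\sum_{z\in\Lambda}\Delta\varphi(z)\,D_zF(\zeta).
\end{equation}

\begin{lemma}\label{positive}
For every rate function $h$ we have $D_yF^h_t\ge0$ and $\Theta_yF^h_t\ge0$ on $\Z^\Lambda$.
\end{lemma}

\begin{proof}{Lemma}{positive}
We follow an extra particle along a prescribed path, as in \cite[\S5]{AAJ}. Let $\zeta_s$ be the chain started from $\zeta$, and let $X_0=y,X_1,\dots$ be an independent Markov chain with matrix $p$. The chain started from $\zeta+\delta_y$ can be realized as $\zeta_s+\delta_{X_{n(s)}}$. Here $n(0)=0$, the counter $n(s)$ goes from $i$ to $i+1$ at rate $h(\zeta_s(X_i)+1)-h(\zeta_s(X_i))$, and it stops once $X_i\notin\Lambda$. Hence
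\[
D_yF^h_t(\zeta)=E\sum_{i<n(t)}\ind(X_i=o)\ge0 .
\]
Let $n'(s)$ be a counter with the same rates and $n'(0)=1$. Conditioning on $X_1$,
\[
E\sum_{i<n'(t)}\ind(X_i=o)=\ind(y=o)+\sum_zp(y,z)D_zF^h_t(\zeta).
\]
Let the counters move independently until they meet, and together afterwards. Then $n'\ge n$, so $\Theta_yF^h_t(\zeta+\delta_y)\ge0$. Since $\zeta\in\Z^\Lambda$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{action}
Let $h,h_1,\dots,h_k$ be rate functions.\\
i) Let $\zeta_s$ take finitely many values and evolve by topplings, $y$ toppling with a bounded intensity $q_s(y)$. If $q_s(y)\ge h(\zeta_s(y))$ for all $s$ and $y$, then $E\int_0^tq_s(o)ds\ge F^h_t(\zeta_0)$. The same holds with both inequalities reversed.\\
ii) If $h(\sum_i n_i)\le\sum_i h_i(n_i)$ for all integers $n_i$, then
\[
F^h_t\Big(\sum_i\zeta^i\Big)\le\sum_iF^{h_i}_t(\zeta^i)\qquad\text{for all }\zeta^1,\dots,\zeta^k\in\Z^\Lambda .
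\]
\end{lemma}

\begin{proof}{Lemma}{action}
Dynkin's formula for $F^h_{t-s}(\zeta_s)$ and \eqref{backward} give
\[
E\int_0^tq_s(o)\,ds-F^h_t(\zeta_0)=E\int_0^t\sum_y\big(q_s(y)-h(\zeta_s(y))\big)\,\Theta_yF^h_{t-s}(\zeta_s)\,ds,
\]
so i) follows from Lemma \ref{positive}. For ii), apply i) to the sum of $k$ independent chains with rate functions $h_i$ and initial states $\zeta^i$.
\end{proof}

Part ii) holds for fixed configurations, so it may be applied to random ones with any joint law.

Let $\theta\in(0,1)$, and let $(G(y))_{y\in\Lambda}$ be i.i.d.\ with $P(G(y)=n)=(1-\theta)\theta^n$, $n\ge0$. Put
\begin{equation}\label{W}
W_t(\zeta)=E\big[F^h_t(\zeta-G)\big].
\end{equation}

\begin{lemma}\label{holes}
We have $\Theta_yW_t\ge0$ and $\partial_tW_t(\zeta)\le\sum_yh(\zeta(y))\Theta_yW_t(\zeta)$. Let $\varphi\ge0$ vanish off $\Lambda$, and suppose that $\Delta\varphi\le b^+-b^-$ on $\Lambda$, with $b^\pm\ge0$. Then
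\begin{equation}\label{star}
\begin{split}
\theta\sum_y\varphi(y)\,\Theta_yW_t(\zeta)\le\varphi(o)&+\sum_{z\in\Lambda}b^+(z)\big(W_t(\zeta+\delta_z)-W_t(\zeta)\big)\\
&+\sum_{z\in\Lambda}\theta\, b^-(z)\big(W_t(\zeta-\delta_z)-W_t(\zeta)\big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}{Lemma}{holes}
By monotonicity of $F^h_t$ and $h$, all quantities evaluated at $\zeta-G$ below are bounded. The first two claims follow from Lemma \ref{positive}, \eqref{backward} and $h(\zeta(y)-G(y))\le h(\zeta(y))$.

The event $\{G(y)\ge1\}$ has probability $\theta$, and conditionally on it $G-\delta_y$ has the law of $G$. Therefore $E f(\zeta+\delta_y-G)\ge\theta Ef(\zeta-G)$ for every $f\ge0$. By Lemma \ref{positive} we may take $f=\Theta_yF_t^h$ and $f=D_yF_t^h$, which gives
\[
\theta\,\Theta_yW_t(\zeta)\le\Theta_yW_t(\zeta+\delta_y),\qquad 0\le\theta\, D_yW_t(\zeta-\delta_y)\le D_yW_t(\zeta).
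\]
By the first inequality and \eqref{net}, the left side of \eqref{star} is at most $\varphi(o)+\sum_z(b^+-b^-)(z)D_zW_t(\zeta)$. Now apply the second inequality to the terms containing $b^-$.
\end{proof}

The sums on the right of \eqref{star} form the generator of births and deaths that are independent from site to site.

\subsection{The main estimate}

\begin{proof}{Proposition}{key}
Choose $\eps\in(0,\frac12]$ so that $a=1+\eps$ satisfies $a^5\le\lambda$, and put $A=a^2/\eps$. Then
\begin{equation}\label{weights}
\frac1{a^2}+\frac1A=\frac1a,\qquad\frac1a+\frac1A\le1 .
\end{equation}
Since $a(1-\eps^2)>1$, we can take $\theta<1$ so close to $1$ that
\begin{equation}\label{theta}
\theta^2a(1-\eps^2)\ge1,\qquad\theta^{-1}\le a,\qquad\theta^{-1}-\theta^2(1-\eps^2)\le a\eps^2 .
\end{equation}
Define $W$ by \eqref{W} with $h=g_a$. Writing $\eta=(\eta-G)+G$, we get from \eqref{jensen}, \eqref{weights} and Lemma \ref{action} that
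\begin{equation}\label{first}
F^g_t(\eta)\le W_t(\eta)+E\big[F^{g_A}_t(G)\big].
\end{equation}

\emph{An averaged solution.} Let $v_s=a^{-4}u^{\Lambda,a^5\eta}_{a^4s}$ for $s\ge0$, and $v_s=0$ for $s<0$. On $\Lambda$ let $\rho_s=a\eta+\Delta v_s\ge0$, so that $\partial_sv_s=g(a^4\rho_s)$ for $s>0$. Put $\kappa=\eps t$, and for $s\in[-\kappa,t]$ define
\[
\varphi_s=\frac{v_{s+\kappa}-(1-\eps^2)v_s}\kappa\ge0,\qquad b^+_s=\frac{\rho_{s+\kappa}}\kappa,\qquad b^-_s=\frac{(1-\eps^2)\rho_s}\kappa .
\]
On $\Lambda$ we have $\Delta\varphi_s=b^+_s-b^-_s-\eps^2a\eta/\kappa\le b^+_s-b^-_s$. For $s\in[0,t]$ let
\[
k_s=\kappa^{-1}\big(\ind_{(s,s+\kappa]}+\eps^2\ind_{[0,s]}\big),\qquad c_s=a\int k_s(r)\rho_r\,dr .
\]
Then $\int k_s\le a$ and $\varphi_s=\int k_s(r)g(a^4\rho_r)\,dr$. Jensen's inequality for the subprobability density $k_s/a$ gives
\begin{equation}\label{ceiling}
g_{a^2}(c_s)\le g(a^2c_s)\le\varphi_s/a\le\theta\varphi_s,\qquad 0\le s\le t .
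\end{equation}
Also,
\begin{equation}\label{cost}
\int_{-\kappa}^t\varphi_s(o)\,ds=\int k_t(r)v_r(o)\,dr\le a\,v_{at}(o)\le u^{\lambda\eta}_{\lambda t}(o).
\end{equation}

\emph{An auxiliary process.} Let $(\zeta_s,\,-\kappa\le s\le t)$ start from $\eta$ and evolve as follows. Each $y\in\Lambda$ gains a particle at rate $b^+_s(y)$, and loses one at rate $\theta b^-_s(y)$ whatever its occupation. For $s\ge0$ it also topples, at rate
\[
q_s(y)=g_A\big(\zeta_s(y)-c_s(y)\big).
\]
Set $q_s=0$ for $s<0$. By \eqref{jensen}, \eqref{weights} and \eqref{ceiling},
\begin{equation}\label{split}
g_a(\zeta_s(y))\le\theta\varphi_s(y)+q_s(y),\qquad 0\le s\le t .
\end{equation}
Consider $W_{t-s^+}(\zeta_s)$, where $s^+=\max(s,0)$. Its drift is the sum of three terms. The time derivative vanishes for $s<0$, so by Lemma \ref{holes} and \eqref{split} it is always at least $-\sum_y(\theta\varphi_s(y)+q_s(y))\Theta_yW$. By \eqref{star}, births and deaths contribute at least $\theta\sum_y\varphi_s(y)\Theta_yW-\varphi_s(o)$. Topplings contribute $\sum_yq_s(y)\Theta_yW-q_s(o)$. Hence
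\[
W_{t-s^+}(\zeta_s)+\int_{-\kappa}^s\big(\varphi_r(o)+q_r(o)\big)\,dr
\]
is a submartingale when stopped at the $n$-th birth or death.

We now let $n\to\infty$. Only sites with positive occupation topple. Thus $|\zeta_s^+|:=\sum_y\zeta_s(y)^+$ is at most $\sum_{y\in\Lambda}\eta(y)$ plus the total number of births, which is a Poisson variable. Moreover $W_s(\zeta)\le F^{g_a}_t(\zeta^+)\le C'e^{|\zeta^+|}$ for $s\le t$, with $C'$ independent of $\zeta$. Under (H1) this holds because $F^{g_a}_t(\zeta^+)\le tg_a(|\zeta^+|)$. Under (H2) it holds because each particle leaves $\Lambda$ after a bounded expected number of jumps. Dominated and monotone convergence, together with $W_0=0$ and \eqref{cost}, give
\begin{equation}\label{second}
W_t(\eta)\le u^{\lambda\eta}_{\lambda t}(o)+E\int_0^tq_s(o)\,ds .
\end{equation}

\emph{The excess over $c_s$.} Let $B^\pm_s=\int_{-\kappa}^sb_r^\pm\,dr$. Realize the births and deaths at $y$ as $N^+_y(B^+_s(y))$ and $N^-_y(\theta B^-_s(y))$, where the $N^\pm_y$ are independent Poisson processes of rate one. The variables
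\[
Z'(y)=\Big\lceil\,\sup_{r\ge0}\big(N_y^+(r)-r/\theta\big)+\sup_{r\ge0}\big(\theta r-N^-_y(r)\big)\Big\rceil
\]
are i.i.d., and their law depends only on $\theta$. It has an exponential moment, since both processes have negative drift and bounded jumps. For $s\ge0$,
\[
B^+_s=\frac1\kappa\int_0^{s+\kappa}\rho_r\,dr,\qquad B^-_s=(1-\eps^2)\Big(a\eta+\frac1\kappa\int_0^s\rho_r\,dr\Big),
\]
so \eqref{theta} gives $\eta+\theta^{-1}B^+_s-\theta^2B_s^-\le c_s$. If $\xi_s$ denotes the net effect of the topplings up to time $s$, it follows that
\[
\zeta_s-c_s\le Z'+\xi_s,\qquad0\le s\le t .
\]
Conditionally on all the $N_y^\pm$, the process $Z'+\xi_s$ therefore evolves by topplings with intensities $q_s(y)\le g_A(Z'(y)+\xi_s(y))$. In particular it takes finitely many values. By Lemma \ref{action},
\[
E\int_0^tq_s(o)\,ds\le E\big[F_t^{g_A}(Z')\big].
\]
Together with \eqref{first} and \eqref{second}, this proves the proposition, with $Z$ the sum of independent copies of $G$ and $Z'$.
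\end{proof}

\section{Bounded and i.i.d.\ initial configurations}\label{s4}

When $g$ is superlinear, the invariant product measures have tails that are too light to dominate $Z$. They also charge empty sites, so they do not even dominate a constant configuration. We get around both difficulties by writing configurations as sums of strongly dependent Bernoulli fields.

\begin{lemma}\label{bernoulli}
Assume \eqref{pi}. Let $h$ be a rate function, and let $B$ be an i.i.d.\ Bernoulli field of parameter $q\le\frac12$. Then $E[F^h_t(B)]\le2q\,h(1)\,\pi(o)\,t$.
\end{lemma}

\begin{proof}{Lemma}{bernoulli}
We may assume that $q\,h(1)>0$. Since $B$ has at most $|\Lambda|$ particles, we may also assume that $h$ has slope one beyond $|\Lambda|$, which makes all expectations below finite. Let $\varphi=2q\,h(1)\pi\ind_\Lambda$. Let $\xi$ have independent coordinates, with $P(\xi(y)=n)$ proportional to $\varphi(y)^n/(h(1)\cdots h(n))$. Then $P(\xi(y)=0)\le(1+2q)^{-1}\le1-q$, so $\xi$ dominates $B$. Also $E[h(\xi(y))f(\xi)]=\varphi(y)E[f(\xi+\delta_y)]$, and $\Delta\varphi\le0$ on $\Lambda$. By \eqref{backward}, \eqref{net} and Lemma \ref{positive}, $\partial_tE[F^h_t(\xi)]\le\varphi(o)$.
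\end{proof}

\begin{proof}{Theorem}{mass}
Let $B$ be a Bernoulli field of parameter $\frac12$. The constant configuration $K$ is the sum of $K$ copies of $B$ and $K$ copies of $1-B$. With $h(r)=g(2Kr)$ we have $g(\sum_{i=1}^{2K}n_i)\le\sum_{i=1}^{2K}h(n_i)$. Lemmas \ref{action} and \ref{bernoulli} give
\begin{equation}\label{bounded}
F^g_t(K)\le2Kg(2K)\,\pi(o)\,t,
\end{equation}
and i) follows by letting $\Lambda\uparrow S$.

For ii), suppose first that $\eta_0\le K$ almost surely. On $\Lambda$ we have $E^\mu\eta_t^\Lambda=E^\mu\eta_0+\Delta E^\mu U^\Lambda_t$, and by i) we may pass to the limit. The function $E^\mu U_t$ is constant and finite, so $\Delta E^\mu U_t=0$. In general, $\eta_t$ is the increasing limit of the processes started from $\eta_0\wedge K$, and we conclude by monotone convergence.
\end{proof}

\begin{lemma}\label{iid}
Let $g$ be convex and $A\ge1$, and let $Z$ be an i.i.d.\ field with values in $\N_0$ and a finite exponential moment. Under (H1), $E[F_t^{g_A}(Z)]\le C\pi(o)t$, where $C$ depends only on $g$, $A$ and the law of $Z(o)$. Under (H2), $E[F_t^{g_A}(Z)]\le C(1+t)$, where $C$ may also depend on $p$.
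\end{lemma}

\begin{proof}{Lemma}{iid}
Assume (H1). Let $q_j=P(Z(o)>2^j)\le C e^{-c2^j}$, and fix $J\ge3$ with $q_J\le\frac12$. Then
\[
Z\le2^J+\sum_{j\ge J}2^j\,\ind(Z>2^j),
\]
and almost surely only finitely many terms are nonzero on $\Lambda$. We use \eqref{jensen}, giving the index $2A$ to the constant and the index $Aj^22^j$ to each of the $2^j$ copies of $\ind(Z>2^j)$. This is allowed because $\sum_{j\ge3}j^{-2}\le\frac12$. Lemmas \ref{action} and \ref{bernoulli} give
\[
E\big[F^{g_A}_t(Z)\big]\le F_t^{g_{2A}}(2^J)+2\pi(o)\,t\sum_{j\ge J}q_j\,g(Aj^22^j).
\]
The series converges because $\gamma<1$, and \eqref{bounded} applies to the first term.

Assume (H2), and let $K\in\N$. Give each particle of $Z$ an independent random walk path. As long as some site has more than $K$ particles, move one of them a step along its path. This ends, since every path leaves $\Lambda$. Let $V$ be the number of moves made from $o$. Since $\Theta_yF^{g_A}_t\ge0$, the value of $F^{g_A}_t$ at the current configuration plus the number of moves made so far from $o$ is a submartingale. Hence
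\[
E\big[F^{g_A}_t(Z)\big]\le E[V]+F^{g_A}_t(K).
\]
By \eqref{bounded}, it suffices to bound $E[V]$ uniformly in $\Lambda$ for one value of $K$.

Call $x$ and $y$ adjacent if $p(x,y)+p(y,x)>0$. If $V>0$, let $\Gamma$ be the connected component of $o$ in the set of sites from which a move is made. No particle enters $\Gamma$ from outside, and each site of $\Gamma$ ends with at least $K$ particles. So $Z(\Gamma):=\sum_{y\in\Gamma}Z(y)\ge K|\Gamma|$. Moreover $V$ is at most the number of visits to $o$ made by the paths starting in $\Gamma$ before they leave $\Gamma$.

Pick $z\ne0$ with $p_0=p(0,z)>0$. Within $n$ consecutive steps equal to $z$, a path at $o$ leaves a given set of size $n$ without returning to $o$. Thus each path makes on average at most $p_0^{-n}$ visits to $o$ before leaving that set. There are at most $C_1^n$ connected sets of size $n$ containing $o$. Choose $\alpha>0$ with $E e^{2\alpha Z(o)}<\infty$. Summing over the possible values of $\Gamma$,
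\begin{align*}
E[V]&\le\sum_{\Gamma\ni o}p_0^{-|\Gamma|}E\big[Z(\Gamma);\,Z(\Gamma)\ge K|\Gamma|\big]\\
&\le\frac1\alpha\sum_{n\ge1}\Big(C_1p_0^{-1}e^{-\alpha K}Ee^{2\alpha Z(o)}\Big)^n,
\end{align*}
which is finite for large $K$.
\end{proof}

\begin{proof}{Theorem}{main}
The upper bound follows from Proposition \ref{key} and Lemma \ref{iid} by letting $\Lambda\uparrow S$. On $\Lambda$, Jensen's inequality gives
\[
\partial_tE^\eta U^\Lambda_t=E^\eta g(\eta^\Lambda_t)\ge g\big(\eta+\Delta E^\eta U^\Lambda_t\big).
\]
So $E^\eta U^\Lambda$ is a supersolution, and the lower bound follows.
\end{proof}

\section{The explosion time}\label{s5}

Theorem \ref{main} shows that $U_t(x)$ has infinite mean once the deterministic solution has blown up. To obtain almost sure explosion we need a bound on the lower tail. Fix $o\in S$ and a finite set $\Lambda\not\ni o$. Let $J^\Lambda_t$ be the number of particles of $\eta^\Lambda$ that have jumped to $o$ by time $t$. For $\sigma\in(0,1)$ let
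\[
j^\Lambda_t=\sum_{y\in\Lambda}u_t^{\Lambda,\sigma\eta}(y)\,p(y,o).
\]

\begin{lemma}\label{tail}
For every $p$ and every convex $g$, $\ E^\eta\big[\sigma^{J^\Lambda_t}\big]\le\exp\big(-\frac{1-\sigma}\sigma\,j^\Lambda_t\big)$.
\end{lemma}

\begin{proof}{Lemma}{tail}
Write $\rho=\rho^{\Lambda,\sigma\eta}$ and $\alpha=1-\sigma$. Let $v_s(y)$ be the right derivative of $g$ at $\rho_s(y)$. Consider a particle that jumps according to $p$, at rate $v_s(y)$ when it is at $y$ at time $s$, and stops on leaving $\Lambda$. Let $\psi_s(y)$ be the probability that it is at $o$ at time $t$, given that it is at $y\in S$ at time $s$. On $\Lambda$ we have $\psi_t=0$ and
\[
\partial_s\psi_s=-v_s\,\omega_s,\qquad\text{where }\ \omega_s(y)=\sum_zp(y,z)\psi_s(z)-\psi_s(y).
\]
A particle that starts one step ahead on the same path stays ahead, as in Lemma \ref{positive}. Hence $\omega_s\ge0$. Let
\[
R_s=\sum_{y\in\Lambda}\big(v_s\rho_s-g(\rho_s)\big)(y)\,\omega_s(y).
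\]
Every term of this sum is non-negative. The derivative of $j^\Lambda_s+\sum_{\Lambda}\psi_s\rho_s$ is $-R_s$, so
\begin{equation}\label{dual}
j^\Lambda_t=\sigma\sum_\Lambda\psi_0\,\eta-\int_0^tR_s\,ds .
\end{equation}

Now put $Y_s=\sigma^{J^\Lambda_s}\prod_{y\in\Lambda}(1-\alpha\psi_s(y))^{\eta^\Lambda_s(y)}$. A jump from $y$ to any $z\in S$ multiplies $Y_s$ by $(1-\alpha\psi_s(z))/(1-\alpha\psi_s(y))$. The drift of $Y_s$ is therefore
\[
\alpha Y_s\sum_{y\in\Lambda}\frac{\big(v_s\eta^\Lambda_s-g(\eta^\Lambda_s)\big)(y)\,\omega_s(y)}{1-\alpha\psi_s(y)}\le\frac\alpha\sigma R_sY_s .
\]
Here we used $v_sn-g(n)\le v_s\rho_s-g(\rho_s)$ and $1-\alpha\psi_s\ge\sigma$. By Gronwall's lemma,
\[
E\big[\sigma^{J_t^\Lambda}\big]=E[Y_t]\le\exp\Big(-\alpha\sum_\Lambda\psi_0\,\eta+\frac\alpha\sigma\int_0^tR_s\,ds\Big),
\]
and we conclude by \eqref{dual}.
\end{proof}

\begin{proof}{Theorem}{explosion}
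If $t<T^\eta_-(x)$, then $\lambda t<T^{\lambda\eta}(x)$ for some $\lambda>1$, and $E^\eta U_t(x)<\infty$ by Theorem \ref{main}. Hence $\tau(x)\ge T_-^\eta(x)$.

For the other inequality let $\sigma<1$ and $t>T^{\sigma\eta}(o)$. Take $\Lambda\uparrow S\setminus\{o\}$ and put $\Lambda'=\Lambda\cup\{o\}$. The deterministic solution in $\Lambda'$ dominates the one in $\Lambda$, and it loses at least as much mass to $S\setminus\Lambda'$. Subtracting the two mass balances gives $\rho^{\Lambda',\sigma\eta}_s(o)\le\eta(o)+j^\Lambda_s$. Thus
\[
u^{\Lambda',\sigma\eta}_t(o)\le t\,g\big(\eta(o)+j^\Lambda_t\big).
\]
The left side diverges, so $j^\Lambda_t\to\infty$. By Lemma \ref{tail} and monotonicity, $J^\Lambda_t\to\infty$ almost surely.

Let $t'>t$ and suppose that $U_{t'}(o)<\infty$. Then $\eta^{\Lambda'}_s(o)\ge J^\Lambda_t-U_{t'}(o)\to\infty$ for all $s\in[t,t']$. So each of the infinitely many atoms at $o$ with time in $(t,t']$ is eventually used, which is a contradiction. Hence $\tau(o)\le t$ almost surely, and i) follows.

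For ii), let $t<t'<\inf_xT^\eta_-(x)$. A supersolution $\bar u$ on $\Lambda$ that is non-decreasing in time satisfies
\begin{equation}\label{arrivals}
\bar u_{t'}(x)\ge(t'-t)\,g\Big(\sum_y\bar u_t(y)p(y,x)-\bar u_{t'}(x)\Big),\qquad x\in\Lambda .
\end{equation}
Taking $\bar u=E^\eta U^\Lambda$ and $\Lambda\uparrow S$, we see that the number of arrivals at $x$ by time $t$ has finite mean. In particular $\sup_{s\le t}\eta_s(x)<\infty$. If $f$ depends on the coordinates in a finite set $\Gamma$, then
\[
|Lf(\eta^\Lambda_s)|\le2\|f\|_\infty\sum_{x\in\Gamma}\Big(g(\eta_s(x))+\sum_yg(\eta_s(y))p(y,x)\Big),
\]
and the integral of the right side over $[0,t]$ has finite mean. So the martingales $f(\eta^\Lambda_t)-\int_0^tLf(\eta_s^\Lambda)ds$, $\Lambda\supset\Gamma$, converge in $L^1$ to the process in the statement.
\end{proof}

\begin{remark}\label{sharp}\rm
For $g(r)=e^r-1$ there is a doubly stochastic matrix for which the noise alone causes explosion. Let $S$ consist of a site $o$ and, for $n\ge1$, a site $x_n$ and a set $L_n$ of even size $l_n$. Put $p(o,x_n)=2^{-n}$ and $p(x_n,y)=p(y,o)=2^{-n}/l_n$ for $y\in L_n$, with the remaining mass on the diagonal. Let $\eta(x_n)=nl_n/2$, and let all other sites be empty.

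Take $\lambda=1.1$, so that $c=\sum_n2^{-n}g(\lambda n/2)<\infty$. Given $T$, let $K=g(cT)$ and
\[
\bar u_t(o)=Kt,\quad\bar u_t(x_n)=Kt+\lambda2^n\eta(x_n),\quad\bar u_t=Kt+g(\lambda n/2)\,t\ \text{ on }L_n .
\]
Then $\lambda\eta+\Delta\bar u_t$ equals $ct$ at $o$, vanishes at $x_n$, and is at most $\lambda n/2$ on $L_n$. So $\bar u$ is a supersolution on $[0,T]$, and $T^\eta_-\equiv\infty$ for any choice of the $l_n$.

Now run the process in $\{x_n\}\cup L_n$, with $n$ fixed and $l_n\to\infty$. All but $\sqrt{l_n}$ particles leave $x_n$ within a time tending to $0$ in probability. The fraction of sites of $L_n$ that receive at least $n$ of them tends to $q_n=P(\text{Poisson}(n/2)\ge n)$. From then on, until $n$ particles have reached $o$, jumps to $o$ occur at rate at least $q_n2^{-n-1}(e^n-1)$. By Stirling's formula this exceeds $e^{n/10}$ for large $n$. So if the $l_n$ grow fast enough, $n$ particles reach $o$ by time $1/n$ with probability tending to one. As in the last proof, $\tau(o)=0$ almost surely.
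\end{remark}

\section{Power rates and mean-zero random walks}\label{s6}

In this section we assume \eqref{lattice}, and write $p(z)=p(0,z)$. Let $p_s$ be the law at time $s$ of the rate one walk started at $0$. We use the standard bounds \cite[Chapter 2]{LL}
\begin{equation}\label{heat}
p_s(x)\le Cs^{-d/2},\qquad\sum_x|p_s(x+z)-p_s(x)|\le C|z|s^{-1/2},
\end{equation}
and $p_s(x)\ge cs^{-d/2}$ for $|x|^2\le s$ and $s$ large.

A linear change of variables turns $\cL$ into the Laplacian. Besides uniqueness and \eqref{widder}, we need two known facts about \eqref{pme}.
\begin{itemize}
\item[(P1)] A non-negative distributional solution in $L^m_{loc}$ has a continuous version \cite{DK2}. A locally uniformly bounded family of solutions is locally equicontinuous \cite{D}.
\item[(P2)] Let $\alpha=d/(d(m-1)+2)$, $r\ge1$ and $\|\mu\|_r\le M$. Then, by \cite{BCP}, for $0<t<cM^{1-m}$ and $R\ge r$,
\[
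\|\varrho^\mu_t\|_r\le CM,\qquad\sup_{B_R}\varrho^\mu_t\le Ct^{-\alpha}M^{2\alpha/d}R^\beta .
\]
\end{itemize}

We also record some properties of the lattice equation. By \eqref{arrivals} and irreducibility, $T^\eta(x)=T^\eta$ does not depend on $x$. For $t<T^\eta$ let $\rho^\eta_t=\eta+\Delta u^\eta_t=\lim_\Lambda\rho_t^{\Lambda,\eta}$. By monotone convergence, $u^\eta$ solves \eqref{ode}. By \eqref{scaling}, $\lambda\rho^\eta_{\lambda^{m-1}t}=\rho_t^{\lambda\eta}\ge\rho^\eta_t$ for $\lambda\ge1$. This gives the monotonicity of B\'enilan and Crandall \cite{BC}:
\begin{equation}\label{bc}
t\mapsto t^{1/(m-1)}\rho^\eta_t(x)\quad\text{is non-decreasing.}
\end{equation}
Finally, let $s<T^\eta$ and write $\rho_s=\rho^\eta_s$. Then $u^\eta_{s+\cdot}-u^\eta_s$ is a supersolution for the datum $\rho_s$. Conversely, continuing $u^\eta$ after time $s$ by $u_s^\eta+u^{\rho_s}$ gives a supersolution for $\eta$. Hence
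\begin{equation}\label{semigroup}
T^{\rho_s}=T^\eta-s,\qquad u^\eta_{s+t}=u^\eta_s+u^{\rho_s}_t\quad\text{for }s+t<T^\eta .
\end{equation}

\subsection{Growth estimates and compactness}

\begin{lemma}\label{growth}
Let $\eta:\Z^d\to[0,\infty)$. With constants depending only on $p$ and $m$:\\
i) If $\|\eta\|_r\le M$ and $0<\delta\le1\le\delta r$, then for $t\le c(\delta^{-d}M)^{1-m}$ and $R\ge r$,
\begin{equation}\label{apriori}
\sum_{x\in B_R}u^\eta_t(x)\le C\big(\delta^2M+t(\delta^{-d}M)^m\big)R^{d+\beta+2}.
\end{equation}
ii) $c\,\ell(\eta)^{1-m}\le T^\eta\le C\,\ell(\eta)^{1-m}$.
\end{lemma}

\begin{proof}{Lemma}{growth}
We first spread a unit mass over a ball. Given $L\ge1$, let $L_k=2^{-k-3}L$, and run the walk from $0$ in stages $k=0,1,\dots$ If $L_k$ is smaller than the range of $p$, stop at the beginning of stage $k$. Otherwise stop after a time $\eps L_k^2$, unless the displacement during the stage exceeds $L_k$ earlier, in which case stage $k+1$ begins at that moment. By Doob's inequality we can fix $\eps=\eps(p)$ so that stage $k$ is reached with probability at most $2^{-k(d+1)}$.

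The walk stays in $B_{L/2}$ and stops by time $CL^2$. By \eqref{heat}, it stops at any given site with probability at most
\[
C\sum_k2^{-k(d+1)}L_k^{-d}\le CL^{-d}.
\]
Let $w_L(x)$ be the expected time it spends at $x$ before stopping. Then $w_L$ and the final law $\delta_0+\Delta w_L$ are supported in $B_{L/2}$, and
\[
\sum_xw_L(x)\le CL^2,\qquad\delta_0+\Delta w_L\le CL^{-d}.
\]

Let $\langle y\rangle=\max(r,|y|)$ and
\begin{equation}\label{w}
w(x)=\sum_y\eta(y)\,w_{\delta\langle y\rangle}(x-y).
\end{equation}
If $|x-y|\le\langle y\rangle/2$, then $\frac23\langle x\rangle\le\langle y\rangle\le2\langle x\rangle$. Therefore, for $R\ge r$,
\[
\sum_{B_R}w\le C\delta^2MR^{d+\beta+2},\qquad
(\eta+\Delta w)(x)\le\frac{C\,\eta(B_{2\langle x\rangle})}{(\delta\langle x\rangle)^d}\le Kf(x),
\]
where $K=C\delta^{-d}M$ and $f(x)=(r^2+|x|^2)^{\beta/2}$. Since $m\beta=\beta+2$ and $p$ has mean zero, Taylor's formula gives $\Delta f^m\le C_0f$. Hence $\bar u_t=w+t(2Kf)^m$ satisfies $\eta+\Delta\bar u_t\le2Kf$ as long as $C_0t(2K)^m\le K$. It is thus a supersolution up to that time. This proves i), and also the lower bound in ii).

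For $v>0$ and $\rho\ge0$ we have $\rho^m\ge v\rho-v^{m/(m-1)}$. Insert this in \eqref{ode}, apply Duhamel's formula in $\Lambda$, and let $\Lambda\uparrow\Z^d$. We get
\begin{equation}\label{linear}
u^\eta_t(0)\ge\int_0^{vt}\sum_y\eta(y)\,p_s(-y)\,ds-t\,v^{m/(m-1)}.
\end{equation}
For $v=2R^2/t$ and $R$ large, the right side is at least
\[
R^{\beta+2}\big(cR^{-d-\beta}\eta(B_R)-Ct^{-1/(m-1)}\big).
\]
So $u_t^\eta(0)<\infty$ implies $\ell(\eta)\le Ct^{-1/(m-1)}$.
\end{proof}

Let $\mu_N$ and $s_N$ be as in \eqref{muN}, where now $N\to\infty$ along any real sequence, the $H_N>0$ are arbitrary, and $\eta^N\ge0$ is real valued. Put
\[
\hat\rho^N_t(y)=\frac{\rho^{\eta^N}_{ts_N}(\lfloor Ny\rfloor)}{H_N},\qquad
\hat u^N_t(y)=\frac{u^{\eta^N}_{ts_N}(\lfloor Ny\rfloor)}{H_NN^2}.
\]
For functions on $\R^d$ let $\nabla_zf(y)=N(f(y-z/N)-f(y))$ and $\Delta_N=N\sum_zp(z)\nabla_z$. Then
\begin{equation}\label{rescaled}
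\partial_t\hat u^N=(\hat\rho^N)^m,\qquad\hat\rho^N_t=\hat\rho^N_0+\Delta_N\hat u^N_t .
\end{equation}
For $f\in C_c^\infty$, the adjoint $\Delta_N^*f$ converges uniformly to $\cL f$, with supports in a fixed compact set. Since $\|\eta^N\|_{Nr}=H_NN^{-\beta}\|\mu_N\|_r$, the estimate \eqref{apriori} is invariant under this scaling. That is, if $r\ge 1$, $\delta\le1$, $N$ is large and $\|\mu_N\|_r\le M$, then
\begin{equation}\label{apriori2}
\int_{B_R}\hat u^N_t\le C\big(\delta^2M+t(\delta^{-d}M)^m\big)R^{d+\beta+2}
\end{equation}
for $t\le c(\delta^{-d}M)^{1-m}$ and $R\ge r$.

\begin{lemma}\label{compact}
Suppose that $\mu_N\to\mu$ vaguely, that $\limsup_N\|\mu_N\|_1<\infty$, and that $\limsup_N\int_{B_R}\hat u_t^N<\infty$ for all $R$ and all $t<T$. Then $\sT(\mu)\ge T$. For $0<t<T$,
\[
\hat u^N_t\to\su_t:=\int_0^t(\varrho_s^\mu)^m\,ds\ \text{ in }L^1_{loc},\qquad
\hat\rho^N_t\to\mu+\cL\su_t=\varrho^\mu_t\ \text{ vaguely.}
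\]
\end{lemma}

\begin{proof}{Lemma}{compact}
Fix $t<T$ and write $u=\hat u^N_t$. Testing \eqref{rescaled} against smooth functions shows that $\hat\rho^N_t\ge0$ is bounded in $L^1_{loc}$. Hence so is $\Delta_Nu$. For $\chi\in C^\infty_c$,
\[
\Delta_N(\chi u)=\chi\Delta_Nu-u\Delta_N^*\chi-\sum_zp(z)\nabla_z\big(u\nabla_{-z}\chi\big).
\]
By \eqref{heat}, the operator $\nabla_ze^{s\Delta_N}$ has norm at most $C|z|s^{-1/2}$ on $L^1(\R^d)$. Apply $e^{s\Delta_N}$ to the last identity and integrate over $[0,\eps]$, with $\eps\le1$. This gives $\|e^{\eps\Delta_N}(\chi u)-\chi u\|_1\le C\sqrt\eps$, with $C$ independent of $N$. So a translation by $z/N$, $z\in\Z^d$, changes $\chi u$ in $L^1$ by at most $C\sqrt\eps+C|z|/(N\sqrt\eps)$. Since $u$ is constant on cubes of side $1/N$, the Kolmogorov--Riesz theorem shows that $(\hat u^N_t)_N$ is precompact in $L^1_{loc}$.

Pass to a subsequence such that, for each rational $t<T$, the functions $\hat u_t^N$ converge almost everywhere and are eventually dominated by a locally integrable function. By \eqref{bc}, $\hat u^N_t(y)$ is a convex function of the variable $-t^{-1/(m-1)}$. So for almost every $y$ it converges for all $t\in(0,T)$, to a limit $\su_t(y)$, and its derivative $\hat\rho^N_t(y)^m$ converges for almost every $t$. Again by \eqref{bc},
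\[
(\hat\rho_t^N)^m\le C(t_0,t_1,t_2)\,\hat u^N_{t_2}\qquad\text{for }0<t_0\le t\le t_1<t_2<T .
\]
Hence $\hat\rho^N$ converges in $L^m_{loc}((0,T)\times\R^d)$, and $\hat u^N_t\to\su_t$ in $L^1_{loc}$ for every $t$.

The limit $\varrho$ solves \eqref{pme}, and by (P1) we may take it continuous. By \eqref{rescaled}, $\su_t-\su_s=\int_s^t\varrho^m$ and $\varrho_t=\mu+\cL\su_t$ for all $0<s<t<T$. Letting $t\to0$ and then $\delta\to0$ in \eqref{apriori2}, we see that $\su_t\to0$ in $L^1_{loc}$. So $\varrho$ has trace $\mu$. By uniqueness $\varrho=\varrho^\mu$, and the whole sequence converges.
\end{proof}

\subsection{Proof of Theorems \ref{continuum} and \ref{hydro}}

\begin{proof}{Theorem}{continuum}
By Theorem \ref{explosion}, we must show that $T_1=T^\eta$ equals $T_2=\sT(\eta)$. By \eqref{widder} and Lemma \ref{growth} we may assume that $0<\ell(\eta)<\infty$, so that both times are positive and finite. Write $\rho$ for the lattice solution and $\varrho$ for the solution of \eqref{pme} with trace $\eta$. Uniqueness gives $\sT(\varrho_s)=T_2-s$. Together with \eqref{semigroup}, Lemma \ref{growth} and \eqref{widder}, this yields
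\begin{equation}\label{rates}
\ell(\rho_s)\asymp(T_1-s)^{-1/(m-1)},\qquad\ell(\varrho_s)\asymp(T_2-s)^{-1/(m-1)},
\end{equation}
for $s<T_1$ and $s<T_2$ respectively. It is therefore enough to prove that
\begin{equation}\label{same}
\ell(\rho_t)=\ell(\varrho_t)\qquad\text{for }0<t<T_1\wedge T_2 .
\end{equation}

Take $\eta^N=\eta$ and $H_N=N^\beta$, so that $s_N=1$ and $\|\mu_N\|_1=\|\eta\|_N$ is bounded. Every sequence $N\to\infty$ has a subsequence along which $\mu_N$ converges vaguely, say to $\nu$. We will show that, along it, both rescaled solutions converge to $\varrho^\nu$.

Let $t<T_1$. By \eqref{rates}, $\ell(\rho_s)$ is bounded on $[0,t]$. Applying \eqref{apriori} with $\delta=1$ to $\rho_s$ at finitely many times $s$, and using \eqref{semigroup}, we get $\sum_{B_R}u^\eta_t=O(R^{d+\beta+2})$. So Lemma \ref{compact} applies with $T=T_1$. It gives $\sT(\nu)\ge T_1$ and
\begin{equation}\label{down}
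N^{-d-\beta}\rho_t(B_N)\to\int_{B_1}\varrho^\nu_t,\qquad0<t<T_1 .
\end{equation}

In the same way, \eqref{rates} and finitely many applications of (P2) give $\varrho_s(y)\le C(1+|y|)^\beta$, uniformly for $s$ in compact subsets of $(0,T_2)$. The functions $\varrho^N_s(y)=N^{-\beta}\varrho_s(Ny)$ are solutions with traces $\mu_N$, and they are locally uniformly bounded. By (P1) they are precompact for locally uniform convergence. By (P2), for $f\in C_c^\infty$ and small $s$,
\[
\Big|\int f\varrho^N_s-\int f\,d\mu_N\Big|\le\int_0^s\!\!\int|\cL f|\,(\varrho^N)^m\le C_f\,s^{1-\alpha(m-1)},
\]
and $\alpha(m-1)<1$. So every limit is a solution with trace $\nu$, and it equals $\varrho^\nu$. Thus \eqref{down} holds with $\varrho_t$ in place of $\rho_t$, for $0<t<T_2$. The sequence was arbitrary, so \eqref{same} follows.

For simple random walk and $\eta(x)\sim a|x|^\beta$, the limit is always $\nu=a|y|^\beta dy$. If $T_0$ is the right side of \eqref{explicit}, a direct computation gives
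\[
\varrho^\nu_t(y)=a(1-t/T_0)^{-1/(m-1)}|y|^\beta .
\]
We know that $T_1\le\sT(\nu)=T_0$, and that $\int_{B_1}\varrho^\nu_t=\ell(\rho_t)$ diverges as $t\uparrow T_1$. Hence $T_1=T_0$.
\end{proof}

\begin{proof}{Theorem}{hydro}
Let $c$ be the constant in \eqref{apriori2}. Vague convergence and $\ell_*<\infty$ give $\limsup_N\|\mu_N\|_1<\infty$. By \eqref{apriori2} with $\delta=1$ and $r$ large, Lemma \ref{compact} applies with $T=T_*$. Write $\varrho=\varrho^\mu$ and
\[
\hat U^N_t(y)=\frac{E\big[U_{ts_N}(\lfloor Ny\rfloor)\big]}{H_NN^2}=\int_0^tE\big[\hat\eta^N_s(y)^m\big]\,ds .
\]
Hypothesis (H1) holds with $\pi\equiv1$. By Theorem \ref{main} and \eqref{scaling},
\[
\hat u^N_t\le\hat U^N_t\le\lambda\,\hat u^N_{\lambda^mt}+C_\lambda\, t\,H_N^{-m}.
\]
Letting $N\to\infty$ and then $\lambda\downarrow1$, we get $\hat U^N_t\to\su_t$ in $L^1_{loc}$ for every $t<T_*$. Now $E[(\hat\eta^N_t)^m]=\partial_t\hat U^N_t$ and $E[\hat\eta^N_t]=\hat\rho^N_0+\Delta_N\hat U_t^N$. Hence
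\[
E[(\hat\eta^N)^m]\to\varrho^m\quad\text{and}\quad E[\hat\eta^N]\to\varrho\qquad\text{vaguely on }(0,T_*)\times\R^d .
\]
Let $\Psi(r,s)=r^m-s^m-ms^{m-1}(r-s)\ge0$. Since $\varrho$ is continuous, it follows that $E\iint_Q\Psi(\hat\eta^N,\varrho)\to0$. For each $\eps>0$ we have $|r-s|^m\le\eps+C_\eps\Psi(r,s)$, for all $r\ge0$ and all $s$ in a bounded subset of $[0,\infty)$. This proves i).

For ii) we may take $f$ smooth, since the expected local masses are bounded. Then
\[
\int f\hat\eta^N_t=\int f\hat\eta^N_0+\int_0^t\!\!\int(\Delta^*_Nf)\,(\hat\eta^N_s)^m\,dy\,ds+M^N_t,
\]
where $M^N$ is a martingale. Its jumps have size $O(H_N^{-1}N^{-d-1})$, and their expected number is $O(H_NN^{d+2})$. So $E[(M_t^N)^2]\to0$. In the double integral, the part over $[t_0,t]$ converges in $L^1$ by i). The part over $[0,t_0]$ is small in $L^1$ when $t_0$ is small and $N$ is large, because $\hat U^N_{t_0}\to\su_{t_0}$. The limit of the right side is thus $\int f\,d\mu+\int\su_t\,\cL f=\int f\varrho_t$.
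\end{proof}

\begin{remark}\rm
Problem 2 of \cite{AAJ} asks whether finite density excludes explosion. For walks as in \eqref{lattice} it does, for every rate function $g$. Choose a convex rate function $\bar g$ with $\bar g\ge g$ on the integers. If $\eta(B_R)=O(R^d)$, the function \eqref{w} with $\delta=r=1$ satisfies $\eta+\Delta w\le K$ for some constant $K$. Then $\lambda w+t\bar g(\lambda K)$ is a supersolution for $\bar g$ and $\lambda\eta$. Lemma \ref{action} and Theorem \ref{main} give $E^\eta U_t(x)<\infty$ for all $t$ and $x$.

With a drift the answer can be negative. On $\Z^2$ let $p((1,0))=1$ and $g(r)=r^3$. Let $\eta(-n,0)=n$ for $n\ge1$, with all other sites empty. This configuration has finite density. Inequality \eqref{linear} holds for any walk, and here it reads $u^\eta_t(0)\ge v^2t^2/2-tv^{3/2}$ for all $v>0$. So $\tau(0)=0$ by Theorem \ref{explosion}.
\end{remark}

\section{Open problems}\label{s7}

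\begin{enumerate}
\item Lemmas \ref{positive}--\ref{holes} hold for all rate functions. Is there a version of Theorem \ref{main} without convexity, with a margin in the lower bound as well?
\item Under (H2), is the explosion time deterministic also when $T_-^\eta<T^\eta_+$?
\item In Theorem \ref{hydro}, for a single initial pile, how fast must $H_N$ grow for the rescaled set of visited sites to converge to the support of the Barenblatt solution?
\end{enumerate}

\end{document}
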